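\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Harnack inequality and hypoellipticity]
{The Harnack inequality under hypoellipticity alone,\\ and the instability of hypoellipticity\\ under zero-order terms}
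\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a degenerate-elliptic operator in divergence form with smooth real coefficients. Battaglia, Biagi and Bonfiglioli proved the Harnack Inequality when $\LL$ is non-totally degenerate and both $\LL$ and $\LL-\e$ are hypoelliptic, and they asked whether the last assumption follows from the others. We prove the Harnack Inequality assuming only that $\LL$ is hypoelliptic. In fact, hypoellipticity is equivalent to non-total degeneracy together with the Harnack Inequality for all derivatives. We also answer their question in the negative, by constructing a hypoelliptic $\LL$ on $\R^4$ such that $\LL-\e$ is hypoelliptic for no real $\e\neq0$. The proof of the Harnack Inequality allows an arbitrary drift and zero-order term, and it removes the assumptions on the adjoint and on the perturbed operators from a theorem of Kogoj and Polidoro.
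\end{abstract}

\keywords{Degenerate-elliptic operators; Harnack inequality; Hypoellipticity; Lower order terms; Aharonov--Bohm effect.}
\subjclass[2020]{Primary: 35H10, 35B45; Secondary: 35B50, 35J70}
\maketitle

\section{Introduction and main results}

The main objects of this paper are the operators
\begin{equation}\label{LL}
 \LL u=\frac1V\dive(VA\nabla u)\qquad\text{on }\RN,
\end{equation}
where $V>0$ is smooth and $A=(a_{i,j})$ is a smooth, real, symmetric and positive semi-definite matrix. A function is \emph{$\LL$-harmonic} if it is of class $C^2$ and $\LL u=0$. An operator $L$ is \emph{hypoelliptic} if, on every open set, each distribution $u$ with $Lu$ smooth is itself smooth.

Bony \cite{Bony} proved the Harnack Inequality under H\"ormander's Rank Condition. Many hypoelliptic operators violate this condition and satisfy no subelliptic estimate \cite{Christ,Fedii,KS}. In order to include them, Battaglia, Biagi and Bonfiglioli \cite{BBB} introduced three hypotheses:
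\begin{description}
 \item[(NTD)] $A(x)\neq0$ for every $x\in\RN$;
 \item[(HY)] $\LL$ is hypoelliptic;
 \item[(HY)$_\e$] $\LL-\e$ is hypoelliptic for some $\e>0$.
\end{description}
Assuming all three, they proved \cite[Theorem 1.10]{BBB} that, for every connected open set $O$ and every compact $K\subset O$, there is a constant $C$ such that
\begin{equation}\label{harnack}
 \sup_Ku\le C\inf_Ku
\end{equation}
for all nonnegative $\LL$-harmonic functions $u$ in $O$. They dispensed with (HY)$_\e$ for subelliptic operators and for operators with analytic coefficients, where it follows from (HY), and they left open whether it always does \cite[Remark 1.6]{BBB}.

Our first result shows that (HY) alone is enough, and that it is also necessary once derivatives are included in the estimate.

\begin{theorem}[\textbf{Harnack Inequality for $\LL$}]\label{th.main}
For an operator $\LL$ of the form \eqref{LL}, the following are equivalent.
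\begin{enumerate}
\item $\LL$ satisfies \emph{(HY)}.
\item $\LL$ satisfies \emph{(NTD)}; moreover, for every connected open set $O$, the nonnegative $\LL$-harmonic functions $u$ in $O$ are smooth and satisfy
\begin{equation}\label{harnackder}
 \sum_{|\alpha|\le m}\sup_K|\de^\alpha u|\le C(\LL,O,K,m)\,\inf_Ku
\end{equation}
for every compact $K\subset O$ and every $m\ge0$.
\end{enumerate}
In this case \eqref{harnack} also holds, with $C=C(\LL,O,K,M)$, for every nonnegative $u\in C^2(O)$ such that $0\le\LL u\le Mu$.
\end{theorem}

The last assertion covers the operators $\LL-c$ with $c\ge0$ bounded, whether or not they are hypoelliptic.

The implication (1)$\Rightarrow$(2) comes from a result which needs no symmetry. On an open set $O\subseteq\RN$ consider
\begin{equation}\label{L}
 Lu=\dive(A\nabla u)+Yu+\gamma u,
\end{equation}
with $A$ as above, $Y$ a smooth real vector field and $\gamma$ a smooth real function. Set $X_j=\sum_ia_{i,j}\de_i$. We call a vector field \emph{admissible} if it has the form $\sum_j\xi_jX_j+\xi_0Y$, with smooth functions $\xi_j$ and $\xi_0\ge0$. The \emph{propagation set} $\PP(x_0)$ consists of the points reached from $x_0$, inside $O$, by finitely many forward integral curves of admissible fields. Finally, let
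\[
 Z_L=\{x\in O:\ A(x)=0\ \text{and}\ Y(x)=0\}
\]
be the set where $L$ has order zero.

\begin{theorem}[\textbf{Harnack Inequality on propagation sets}]\label{th.general}
Let the operator $L$ in \eqref{L} be hypoelliptic. Let $x_0\in O$, $M\ge0$, and let $K$ be a compact subset of the interior of $O\cap\overline{\PP(x_0)}$ which does not meet $Z_L$. Then there are a neighborhood $U_0$ of $x_0$ and a constant $C$ such that
\[
 \sup_Ku\le C\inf_{U_0}u
\]
for every nonnegative $u\in C^2(O)$ with $0\le Lu\le Mu$. For the nonnegative solutions of $Lu=0$ one also has $\sup_K|\de^\alpha u|\le C_\alpha\inf_{U_0}u$ for every $\alpha$.
\end{theorem}

Admissible fields vanish on $Z_L$, so the condition $K\cap Z_L=\varnothing$ is automatic if $K$ lies in the interior of $\PP(x_0)$. The closest earlier result is due to Kogoj and Polidoro \cite[Theorem 1]{KP}. They obtain $\sup_Ku\le Cu(x_0)$ for nonnegative solutions when $\gamma=0$, $\inf a_{1,1}>0$, the adjoint $L^*$ is hypoelliptic, and $L-\beta$ is hypoelliptic for every $\beta\ge0$.

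Our third result answers the question in \cite{BBB}. It shows that Theorems \ref{th.main} and \ref{th.general} apply to operators excluded by the hypotheses of \cite{BBB} and \cite{KP}.

\begin{theorem}[\textbf{(HY) does not imply (HY)$_\e$}]\label{th.example}
On $\R^4$, with coordinates $(x,y_1,y_2,z)$, there is a sum of squares $P$ of five smooth, real, divergence-free vector fields, satisfying \emph{(NTD)}, such that:
\begin{enumerate}
\item $P$ is hypoelliptic;
\item $P-c_0+\e y_1$ is not hypoelliptic, for any $c_0\in\R$ and any real $\e\ne0$.
\end{enumerate}
Consequently, if $V=V(y_1)$ is smooth, positive and equal to $1-y_1$ for $|y_1|\le1/2$, then $\LL=V^{-1}P$ has the form \eqref{LL} and is hypoelliptic, whereas $\LL-\e$ is hypoelliptic for no real $\e\neq0$.
\end{theorem}

\begin{corollary}\label{cor}
There are two operators of the form \eqref{LL} on $\R^4$, with the same matrix $A$, of which exactly one is hypoelliptic. Both satisfy \emph{(NTD)} and the Harnack Inequality \eqref{harnack} on every connected open set.
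\end{corollary}

Thus \eqref{harnack} by itself does not characterize hypoellipticity. For complex coefficients, the sensitivity of hypoellipticity to a zero-order term is known from Stein \cite{Stein}; see Parenti and Parmeggiani \cite{PP} for further examples and for a stability theorem. We know of no earlier hypoelliptic sum of squares of real vector fields which loses this property when a smooth real function is added. We do not discuss whether there are such examples in dimension less than four.\medskip

We now describe the proofs. Following Bony, the argument in \cite{BBB} compares $u$ with the solution $v$ of $(\LL-\e)v=-\e u$, and (HY)$_\e$ is needed to control the relevant Green kernel. We replace the constant $\e$ by a cut-off function $\chi$. On a shell surrounding $\supp\chi$, the function $v$ then solves the \emph{unperturbed} equation, so that (HY) gives equicontinuity there. An integration by parts shows that the mass of $v$ on the shell is at least $c\int\chi u$. Hence $u\ge c\int\chi u$ on one of finitely many fixed balls, and this lower bound can be propagated. Neither Green kernels nor axiomatic Potential Theory are needed for this implication. The only existence result we use is the next lemma, proved in the Appendix by elliptic regularization, as in \cite[Section 5]{Bony}.

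\begin{lemma}\label{lem.solve}
Let $L$ be as in \eqref{L}, $y\in O\setminus Z_L$ and $\Lambda>0$. Every sufficiently small ball $B$ centered at $y$ has the following property. For every nonnegative $q\in C^\infty(\overline B)$ and every $f\in L^\infty(B)$ there is $v\in L^\infty(B)$ such that $(L-q)v=-f$ in $\mathcal D'(B)$ and:
\begin{enumerate}
\item $\|v\|_{L^p(B)}\le\Lambda^{-1}\|f\|_{L^p(B)}$ for $p=1$ and $p=\infty$;
\item $v\ge0$ if $f\ge0$;
\item $v\le u$ for every nonnegative $u\in C^2(\overline B)$ with $(L-q)u\le-f$.
\end{enumerate}
\end{lemma}

In Theorem \ref{th.example}, a Fourier transform in $z$ turns $P$ into a family of magnetic Schr\"odinger operators on $\R^3$, invariant under rotations about the $x$-axis. At frequency $\lambda$, a solution can travel along a channel of width $1/\log\lambda$ with only a polynomial loss; this is the threshold in the examples of Kusuoka and Stroock \cite{KS}. Our channels are thin cylindrical shells, and each of them is obstructed in two ways. A lattice of tiny flux tubes blocks the relevant frequencies, except those close to the multiples of one number $\lambda_n$. This use of the Aharonov--Bohm effect is modeled on Christ and Fu \cite{CF}, who also showed, in the setting of the $\bar\de$-Neumann problem, that exceptional frequencies must occur. At the exceptional frequencies a second magnetic field blocks each angular momentum separately. Multiplication by $y_1$ couples neighboring angular momenta and reopens the channel. A related loss of magnetic decay under non-symmetric potentials appears in Erd\H{o}s \cite{Erdos}.

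\section{The propagation of lower bounds}\label{sec.prop}

Let $L$ be as in \eqref{L}, and for $M\ge0$ set
\[
 \Sup_M=\{u\in C^2(O):\ u\ge0,\ Lu\le Mu\}.
\]
Hypoellipticity is not used in this section. The result below is a uniform version of the propagation principles of Bony \cite{Bony} and Amano \cite{AmanoMP}; its probabilistic counterpart is the support theorem of Stroock and Varadhan \cite{SV}.

\begin{proposition}\label{prop.prop}
If the open set $U\subseteq O$ meets $\PP(x_0)$, there are a neighborhood $U_0$ of $x_0$ and $c>0$ such that $\inf_{U_0}u\ge c\inf_Uu$ for all $u\in\Sup_M$.
\end{proposition}

Let $E$ be relatively closed in $O$. A vector $\nu\ne0$ is an \emph{exterior normal} at $y\in E$ if the open ball $B(y+\nu,|\nu|)$ is contained in $O\setminus E$. We shall use the Bony--Brezis invariance theorem \cite{Bony,Brezis}: if a smooth field $X$ satisfies $\lan X(y),\nu\ran\le0$ for all such pairs $(y,\nu)$, then its forward integral curves starting in $E$ remain in $E$. (This is Gronwall's lemma applied to the squared distance from $E$.)

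\begin{proof}
Let $\mathcal F=\{u\in\Sup_M:u\ge1\text{ on }U\}$. Let $E$ be the set of the points of $O$ having no neighborhood on which the functions in $\mathcal F$ admit a common positive lower bound. Then $E$ is relatively closed and disjoint from $U$. We must show that $x_0\notin E$. By the invariance theorem, it is enough to prove that $A(y)\nu=0$ and $\lan Y(y),\nu\ran\le0$ for every exterior normal $\nu$ at a point $y\in E$.\medskip

\textsc{Step I.} \emph{If $y\in E$, and $\varphi$ is smooth near $y$ with $\varphi(y)=0$ and $\varphi\le0$ on $E$, then $L\varphi(y)\le0$.}

Suppose that $L\varphi(y)>0$. Let $L'=L-M'$, where $M'\ge M$ and $M'\ge\gamma$ near $y$. After subtracting $|x-y|^4$ from $\varphi$, we find a small ball $B$ centered at $y$ such that $L'\varphi>0$ on $\overline B$ and $\varphi<0$ on $E\cap\de B$. For small $\eta>0$ the function $\varphi+\eta$ has the same two properties. The compact set $\{\varphi+\eta\ge0\}\cap\de B$ misses $E$. Hence there is $c>0$ such that $c(\varphi+\eta)\le u$ on $\de B$ for all $u\in\mathcal F$. Since $L'(c(\varphi+\eta)-u)>0$, this difference has no positive maximum in $B$. So $u\ge c(\varphi+\eta)$ on $B$ for all $u\in\mathcal F$, contradicting $y\in E$.\medskip

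\textsc{Step II.} Let $\nu$ be an exterior normal at $y$, and $\varphi_0(x)=|\nu|^2-|x-y-\nu|^2$. Step I, applied to $e^{t\varphi_0}-1$, gives
\[
 tL\varphi_0(y)+4t^2\lan A(y)\nu,\nu\ran\le0\qquad\text{for all }t>0.
\]
Therefore $A(y)\nu=0$. It follows that $E$ is invariant, in both time directions, under the flow of every combination of $X_1,\dots,X_N$ with smooth coefficients.\medskip

\textsc{Step III.} Let $y,\nu,\varphi_0$ be as in Step II, and let $k$ be the rank of $A(y)$. If $a_{j,j}(y)>0$, then $A-X_jX_j^T/a_{j,j}$ is positive semi-definite near $y$ and has rank $k-1$ at $y$. Iterating, we obtain near $y$
\[
 A=\sum_{i=1}^kZ_iZ_i^T+A',\qquad A'\ge0,\quad A'(y)=0,
\]
where the $Z_i$ are smooth combinations of the $X_j$, linearly independent at $y$. Since $A'\ge0$, the first derivatives of $A'$ vanish at $y$ too.

Let $\Pi$ be an affine subspace through $y$ complementary to the span of the $Z_i(y)$. The map $\Psi(t,x')=e^{t_1Z_1}\circ\dots\circ e^{t_kZ_k}(x')$, for $(t,x')\in\R^k\times\Pi$, is a diffeomorphism near $(0,y)$. Define $\varphi(\Psi(t,x'))=\varphi_0(x')$. By Step II, $\Psi(t,x')\in E$ implies $x'\in E$, so that $\varphi\le0$ on $E$. Moreover $\varphi$ vanishes along the integral curve of each $Z_i$ through $y$. Hence
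\[
 \dive(A\nabla\varphi)=\sum_i\big(Z_i^2\varphi+(\dive Z_i)Z_i\varphi\big)+\dive(A'\nabla\varphi)
\]
vanishes at $y$. The differentials of $\varphi$ and $\varphi_0$ at $y$ agree along $\Pi$, and both vanish on the $Z_i(y)$. Thus $\nabla\varphi(y)=2\nu$, and Step I gives $2\lan Y(y),\nu\ran=L\varphi(y)\le0$.
\end{proof}

\section{The Harnack inequality}\label{sec.harnack}

From now on in this section $L$ is hypoelliptic. For $D$ open, the solutions of $Lh=0$ form a closed subspace of $L^1(D)$ contained in $C^\infty(D)$. The Closed Graph Theorem therefore gives, for every compact $K\subset D$ and every $\alpha$,
\begin{equation}\label{cg}
 \sup_K|\de^\alpha h|\le C(D,K,\alpha)\,\|h\|_{L^1(D)}\qquad\text{whenever }Lh=0\text{ in }D.
\end{equation}

\begin{lemma}\label{lem.int}
Let $D\subseteq O\setminus Z_L$ be open.
\begin{enumerate}
\item The functions $v\in L^\infty(D)$ with $|v|\le1$ and $|Lv|\le1$ have continuous representatives, and these form an equicontinuous family.
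\item For every compact $K\subset D$ there is $C$ such that $\sup_Kv\le C\int_Dv$ whenever $v$ and $Lv$ are bounded and nonnegative in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in D$ and $\Lambda\ge1$, and take a ball $B\Subset D$ as in Lemma \ref{lem.solve}. Let $v'$ be given by that lemma with $q=0$ and $f=Lv$. Then $h=v+v'$ solves $Lh=0$ in $B$.

(1) Here $|v'|\le1/\Lambda$ and $|h|\le2$. By \eqref{cg}, the essential oscillation of $v$ is at most $3/\Lambda$ on a neighborhood of $y$ independent of $v$. As $y$ and $\Lambda$ are arbitrary, the claim follows.

(2) Here $v'\ge0$, so $0\le v\le h$. Choose a nonnegative $\zeta\in C_0^\infty(D)$ equal to $1$ on $B$. Then
\[
 \int_Bh\le\int_Bv+\int_D\zeta\,Lv=\int_Bv+\int_Dv\,L^*\zeta\le C\int_Dv.
\]
We conclude by \eqref{cg} and a covering of $K$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop.local}
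Let $D\subseteq O\setminus Z_L$ be open, $y\in D$ and $M\ge0$. There are a ball $B_0\Subset D$ centered at $y$, open balls $U_1,\dots,U_p\subset D$ and a constant $C$ such that
\[
 \int_{B_0}u\le C\max_{1\le i\le p}\ \inf_{U_i}u\qquad\text{for all }u\in\Sup_M.
\]
\end{proposition}

\begin{proof}
Since $y\notin Z_L=Z_{L^*}$, there is a polynomial $g$ with $g(y)=1$ and $L^*g(y)>M+1$. Choose $B=B(y,4R)\Subset D$ so small that Lemma \ref{lem.solve} holds with $\Lambda=1$, and that $g\ge1/2$ and $L^*g\ge(M+1)g$ on $B$. Let $B_0=B(y,R/2)$, and let $\chi\in C_0^\infty(B(y,R))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_0$. Set $q=M+\chi$.

Let $u\in\Sup_M$. We may assume that $\int\chi u=1$. As $(L-q)u\le-\chi u$, Lemma \ref{lem.solve} provides $v$ with
\[
 (L-q)v=-\chi u\quad\text{in }B,\qquad 0\le v\le u,\qquad\int_Bv\le1.
\]
On the shell $S=\{R<|x-y|<4R\}$ we have $Lv=Mv\ge0$. By Lemma \ref{lem.int}(2), $v$ and $Lv$ are locally bounded in $S$, uniformly in $u$. By Lemma \ref{lem.int}(1), the functions $v$ obtained in this way are equicontinuous in $S$.

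Let $\zeta\in C_0^\infty(B(y,3R))$ equal $1$ on $B(y,2R)$, and let $\Sigma=\{2R\le|x-y|\le3R\}$. Since $(L^*-q)g\ge0$,
\[
 \frac12\le\int\chi u\,\zeta g=-\int v\,(L^*-q)(\zeta g)\le C\int_\Sigma v.
\]
Thus $\max_\Sigma v\ge2c$, with $c>0$ independent of $u$. Cover $\Sigma$ by balls $U_1,\dots,U_p\subset S$, independent of $u$, on which the oscillation of $v$ is at most $c$. On one of them $u\ge v\ge c$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th.general})]
Let $D$ be the interior of $O\cap\overline{\PP(x_0)}$ with $Z_L$ removed, and let $y\in K$. Each ball $U_i$ in Proposition \ref{prop.local} meets $\PP(x_0)$. By Proposition \ref{prop.prop} there is a neighborhood $U_0$ of $x_0$ such that
\[
 \int_{B_0}u\le C\inf_{U_0}u\qquad\text{for all }u\in\Sup_M.
\]
If $Lu\ge0$, the left-hand side controls $u$ on the concentric ball of half the radius, by Lemma \ref{lem.int}(2). If $Lu=0$, it controls each derivative of $u$ there, by \eqref{cg}. We cover $K$ by finitely many such balls and intersect the corresponding neighborhoods $U_0$.
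\end{proof}

\begin{proof}[Proof (of Theorem \ref{th.main}: consequences of \emph{(HY)})]
Suppose that $A(y)=0$. Since $A\ge0$, the first derivatives of $A$ vanish at $y$, so $\LL\varphi(y)=0$ for every test function $\varphi$. This means that $\LL^*\delta_y=0$. As $\LL^*u=V\LL(u/V)$, we get $\LL\delta_y=0$, contradicting (HY). Hence (NTD) holds.

The operator $\LL$ has the form \eqref{L} with $\gamma=0$, $Z_\LL=\varnothing$ and $Y=\sum_j(\de_jV/V)X_j$. In particular, all the fields in $\operatorname{span}_\R\{Y,X_1,\dots,X_N\}$ are admissible. As in \cite[Section 2]{BBB}, we invoke Amano's controllability theorem \cite[Theorem 2]{Amano}: under (NTD) and (HY), any two points of a connected open set $O$ are joined in $O$ by finitely many integral curves of fields in this span. So $\PP(x_0)=O$ for every $x_0\in O$. We apply Theorem \ref{th.general} to each $x_0\in K$ and cover $K$ by finitely many of the neighborhoods $U_0$. This proves (2) and the last assertion.
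\end{proof}

\section{From the Harnack inequality to hypoellipticity}\label{sec.converse}

\begin{proof}[Proof (of Theorem \ref{th.main}: \emph{(2)} implies \emph{(1)})]
Let $u$ be a distribution with $\LL u$ smooth on an open set, and let $y$ be a point of this set. Fix an integer $k>2+N/2$ so large that $u\in H^{2-k}$ near $y$. It suffices to prove that $u\in H^k$ near $y$, since $y$ is arbitrary and $k$ is arbitrarily large.

We regard a neighborhood of $y$ as a subset of a flat torus, to which we extend $V>0$ and $A\ge0$ smoothly. Put $\d\mu=V\d x$ and $\|\varphi\|_j^2=\sum_{|\alpha|\le j}\int|\de^\alpha\varphi|^2\d\mu$. For $0<\delta\le1$, let $\LL_\delta$ be obtained from $\LL$ by replacing $A$ with $A+\delta I$.\medskip

\textsc{Step I: a Green operator on $H^k$.} We use the energy method of Kohn and Nirenberg \cite{KN}. There is $C_k$, independent of $\delta$, such that for real smooth $\varphi$
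\begin{equation}\label{comm}
 \sum_{|\alpha|=j}\Big|\int\de^\alpha\varphi\,[\de^\alpha,\LL_\delta]\varphi\,\d\mu\Big|\le C_k\|\varphi\|_j^2\qquad(0\le j\le k).
\end{equation}
Indeed, the only terms requiring attention have the form $\int c\,\de^\alpha\varphi\,\de^\beta\varphi$ with $c$ smooth and $|\beta|=j+1$. Exchanging $\alpha$ and $\beta$ by $2j+1$ integrations by parts, in alternate directions, shows that such a term equals its opposite up to $O(\|\varphi\|_j^2)$.

Let $\Lambda=4(C_k+1)$. By (NTD), on a small ball $B'$ centered at $y$ there is a positive polynomial $\psi$ with $\LL\psi\le-\Lambda\psi$. Multiplying by $\varphi^2/\psi$ and integrating by parts, we get $\int\lan A\nabla\varphi,\nabla\varphi\ran\d\mu\ge\Lambda\|\varphi\|_0^2$ for $\varphi\in C_0^\infty(B')$. Take $\eta\in C_0^\infty(B')$ equal to $1$ on a ball $B\ni y$, and set $q=\lan A\nabla\eta,\nabla\eta\ran+\Lambda(1-\eta)^2/2$. Then $q=0$ on $B$. Writing $\varphi=\eta\varphi+(1-\eta)\varphi$, we obtain for all smooth $\varphi$ on the torus
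\begin{equation}\label{coer}
 \int\big(\lan A\nabla\varphi,\nabla\varphi\ran+q\varphi^2\big)\d\mu\ge(C_k+1)\|\varphi\|_0^2.
\end{equation}

For smooth $f$, let $\varphi_\delta$ solve the elliptic equation $(\LL_\delta-q)\varphi_\delta=-f$. By \eqref{coer}, $\|\varphi_\delta\|_0\le\|f\|_0$. Differentiating the equation and using \eqref{comm} and \eqref{coer}, we find for $1\le j\le k$
\[
 (C_k+1)\sum_{|\alpha|=j}\|\de^\alpha\varphi_\delta\|_0^2\le C_k\|\varphi_\delta\|_j^2+C\big(\|\varphi_\delta\|_{j-1}+\|f\|_j\big)\|\varphi_\delta\|_j.
\]
By induction, $\|\varphi_\delta\|_k\le C\|f\|_k$ uniformly in $\delta$. Since $(\LL-q)\varphi_\delta\to-f$ in $L^2$, \eqref{coer} shows that $\varphi_\delta$ converges in $L^2$ as $\delta\to0$. Call the limit $Gf$. The operator $G$ is bounded on $H^k$ and symmetric with respect to $\mu$. It preserves positivity, by the maximum principle for $\LL_\delta-q$, and $(\LL-q)G=-I$. By duality $G$ extends to $H^{-k}$, and $G(\LL-q)=-I$ on $H^{2-k}$.\medskip

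\textsc{Step II: the kernel of $G$.} Let $B_1,B_2\subset B$ be disjoint balls, $K\subset B_1$ a closed ball, and $0\le f\in C_0^\infty(B_2)$. Then $Gf\in H^k\subset C^2$ is nonnegative and $\LL$-harmonic in $B_1$. By \eqref{harnackder},
\[
 \sup_K|\de^\alpha Gf|\le C_\alpha\int Gf\,\d\mu=C_\alpha\int f\,G1\,\d\mu\le C'_\alpha\|f\|_{L^1}.
\]
The resulting bound extends to signed $f$, which is a difference of nonnegative test functions of $L^1$ norm at most $2\|f\|_{L^1}$. So all the derivatives $\de_x^\alpha g$ of the distribution kernel $g(x,x')$ of $G$ with respect to $\mu$ are locally bounded off the diagonal of $B\times B$. By symmetry the same holds for all $\de_{x'}^\alpha g$. Elliptic regularity for $\Delta_x^m+\Delta_{x'}^m$, with $m$ arbitrary, shows that $g$ is smooth there.

Finally, let $\zeta\in C_0^\infty(B)$ have small support and equal $1$ near $y$. Then
\[
 \zeta u=-G(\zeta\LL u)-G([\LL,\zeta]u).
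\]
The first term belongs to $H^k$, and the second is smooth near $y$.
\end{proof}

\section{A hypoelliptic operator violating (HY)$_\e$}\label{sec.example}

We write the points of $\R^4$ as $(p,z)$, with $p=(x,y_1,y_2)$ and $(y_1,y_2)=(r\cos\theta,r\sin\theta)$. Sets and functions in the half-plane of the variables $(x,r)$ are identified with rotation-invariant sets and functions in $\R^3$. Integrals and $L^2$ norms $\|\cdot\|$ refer to $\d p=r\,\d x\,\d r\,\d\theta$.

\subsection{The construction}
The fluxes will be chosen by means of the following standard random selection; compare Alon and Roichman \cite{AR}.

\begin{lemma}\label{lem.arith}
For every integer $Q\ge2$ there is a sequence $(m_j)_{j\in\Z}$ in $\{1,\dots,Q\}$, with period $J\le C\log Q$, such that
\[
 \frac1J\sum_{j=1}^J\sin^2(\pi m_j\tau)\ge\frac18\qquad\text{whenever }\dist(\tau,\Z)\ge\frac1Q.
\]
Here $C$ is an absolute constant.
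\end{lemma}

\begin{proof}
Choose $m_1,\dots,m_J$ independently and uniformly, and let $F(\tau)=J^{-1}\sum_j\cos(2\pi m_j\tau)$. By Hoeffding's inequality, $F(\tau)-\mathbb EF(\tau)\ge1/8$ with probability at most $e^{-J/128}$. If $J>128\log(60Q)$, some choice avoids this event at every point of $(60Q)^{-1}\Z$, by periodicity. Since $F-\mathbb EF$ is $4\pi Q$-Lipschitz, it is then at most $1/4$ everywhere. If $\dist(\tau,\Z)\ge1/Q$, we have $|\mathbb EF(\tau)|\le(Q|\sin\pi\tau|)^{-1}\le1/2$. Hence $F(\tau)\le3/4$, which is the claim.
\end{proof}

Let $\mathcal N=\{2^{2^k}:k\ge2\}$. For $n\in\mathcal N$ set
\begin{equation}\label{param}
 w=n^{-4},\qquad s=n^{-5},\qquad\rho=e^{-n^2},\qquad\lambda_n=e^{n^4},\qquad Q=\lceil e^{n^4-n^3}\rceil,
\end{equation}
and let $(m_j)$ be given by Lemma \ref{lem.arith}. The dependence on $n$ is often left implicit. The shell $\Sigma_n=\{w<r<2w\}$ is a strip in the half-plane. We divide it into $n$ rows of square \emph{cells} of side $s$, with \emph{centers}
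\[
 (x_j,r_i)=\big(js,\ w+(i-\tfrac12)s\big),\qquad j\in\Z,\quad1\le i\le n.
\]
Fix a smooth function $\Theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and $\kappa\in C_0^\infty((\frac12,3))$ equal to $1$ on $[1,2]$. Define
\begin{gather*}
 h_n(r)=\sum_{i=1}^n(-1)^{i-1}\Theta\Big(\frac{r-r_i}\rho\Big),\qquad
 a_n(x,r)=\frac{nx}{\lambda_n}\,\kappa\Big(\frac rw\Big),\\
 b_n(x,r)=\frac{2\pi}{\lambda_n}\,h_n(r)\sum_{j\in\Z}\frac{m_j}\rho\,\Theta'\Big(\frac{x-x_j}\rho\Big).
\end{gather*}
As $n$ is even, $h_n$ is supported in $(w,2w)$. The form $b_n\,\d x$ is closed outside the \emph{cores} $\{|x-x_j|\le\rho,\ |r-r_i|\le\rho\}$, and its circulation around such a core is $\pm2\pi m_j/\lambda_n$.

Next choose smooth functions $\sigma_n(x,r)$, with values in $[0,1]$ and support in $\Sigma_n$, such that $|\de^\alpha\sigma_n|\le C_\alpha\rho^{-|\alpha|}$ and:
\begin{itemize}
\item $\sigma_n=0$ within distance $5\rho$ of the centers;
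\item $\sigma_n=1$ at the points of $\{5w/4\le r\le7w/4\}$ whose distance from the centers is at least $6\rho$.
\end{itemize}
Let $a,b,\sigma$ be the sums of $a_n,b_n,\sigma_n$ over $\mathcal N$; terms with different $n$ have disjoint supports. We set
\[
 \bA=\Big(b,\,-\frac{a\,y_2}{r^2},\,\frac{a\,y_1}{r^2}\Big),\qquad
 W=e^{-4/r}+(1-\sigma)^2\exp(-r^{-3/4}),
\]
and
\begin{equation}\label{P}
 P=\sum_{j=1}^3(\de_{p_j}+\bA_j\de_z)^2+W\de_z^2.
\end{equation}
On $\{w/2<r<3w\}$, each derivative of $\bA$ and of $\sigma\exp(-\frac12r^{-3/4})$ is $O(e^{-n^3/4})$, locally uniformly in $x$. Hence $\bA$ is smooth and vanishes to infinite order on the axis $r=0$, and $W$ is a sum of two squares of smooth functions. So $P$ is a sum of squares of five smooth divergence-free fields. It satisfies (NTD), and it is elliptic where $r>0$.

We have $P(e^{i\lambda z}\varphi(p))=-e^{i\lambda z}H_\lambda\varphi$, where
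\[
 H_\lambda=-(\nabla+i\lambda\bA)^2+\lambda^2W.
\]
For real $\lambda$, the quadratic form of $H_\lambda$ is $\q_\lambda(\varphi)=\int|(\nabla+i\lambda\bA)\varphi|^2+\lambda^2W|\varphi|^2$. We shall use the diamagnetic inequality $|\nabla|\varphi||\le|(\nabla+i\lambda\bA)\varphi|$ and Agmon's identity \cite{Agmon}
\begin{equation}\label{agmon}
 \q_\lambda(e^\Phi\varphi)-\int|\nabla\Phi|^2|e^\Phi\varphi|^2=\operatorname{Re}\int e^{2\Phi}\,\overline\varphi\,H_\lambda\varphi.
\end{equation}
The latter holds on a bounded domain for real Lipschitz $\Phi$ and $\varphi\in H_0^1$ with $H_\lambda\varphi\in L^2$.

The operator $H_\lambda$ commutes with the rotations. If $\varphi$ has \emph{angular momentum} $m\in\Z$, that is, $\de_\theta\varphi=im\varphi$, then
\begin{equation}\label{mode}
 \q_\lambda(\varphi)=\int|(\de_x+i\lambda b)\varphi|^2+|\de_r\varphi|^2+\Big(\frac{(m+\lambda a)^2}{r^2}+\lambda^2W\Big)|\varphi|^2.
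\end{equation}

\subsection{The hypoellipticity of $P$}
Fix $x_*\in\R$ and $d>0$. Let $\CC_R=\{|x-x_*|<R,\ r<R\}$ and $\CC=\CC_{3d}$. In this subsection the constants may depend on $x_*$ and $d$, but not on $\lambda$ or $m$.

\begin{lemma}\label{lem.form}
For all large $\lambda>0$ and all $m\in\Z$ there is a measurable function $\beta:\R\to[0,1]$, whose integral over every interval of length $d$ is at least $c>0$, such that
\begin{equation}\label{formbound}
 \q_\lambda(\varphi)\ge c\,(\log\lambda)^{5/2}\int\beta(x)^2|\varphi|^2
\end{equation}
for every $\varphi\in H_0^1(\CC)$ with angular momentum $m$.
\end{lemma}

\begin{proof}
Extend $\varphi$ by zero. Put $t=\log\lambda$, and let $n$ be the least element of $\mathcal N$ with $t<4n^4$; thus $n\to\infty$ with $\lambda$. We first check that
\begin{equation}\label{wall}
 \lambda^2W\ge\lambda\qquad\text{outside }\{r<t^{-4/3}\}\cup\Sigma_n.
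\end{equation}
Outside all the shells this follows from $W\ge\exp(-r^{-3/4})$. On $\Sigma_{n'}$ with $n'<n$ we have $r>4/t$, so $W\ge e^{-4/r}\ge1/\lambda$. On $\Sigma_{n'}$ with $n'>n$ we have $r<2n^{-8}<t^{-4/3}$.

We also record the Poincar\'e inequality in the $y$-plane,
\begin{equation}\label{poinc}
 \int_{r<R}|\varphi|^2\le CR^2\int_{r<2R}|\de_r\varphi|^2+C\int_{R<r<2R}|\varphi|^2.
\end{equation}

\emph{Case 1: $t\le2n^3$.} Then $2w\le6t^{-4/3}$. By \eqref{wall} and \eqref{poinc} with $R=6t^{-4/3}$, we get $\|\varphi\|^2\le Ct^{-8/3}\q_\lambda(\varphi)$. We take $\beta=1$.

In the remaining cases $t>2n^3$, so that $2t^{-4/3}<w$. Now \eqref{wall} and \eqref{poinc} with $R=t^{-4/3}$ give
\[
 \int_{\R^3\setminus\Sigma_n}|\varphi|^2\le Ct^{-8/3}\q_\lambda(\varphi).
\]
As $n^{10}\ge(t/4)^{5/2}$, it is enough to find $\beta$ with
\begin{equation}\label{shell}
 \q_\lambda(\varphi)\ge c\,n^{10}\int_{\Sigma_n}\beta^2|\varphi|^2.
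\end{equation}
Set $\tau=\lambda/\lambda_n$.

\emph{Case 2: $t>2n^3$ and $\dist(\tau,\Z)\ge1/Q$.} Let $S$ be a cell with center $(x_j,r_i)$, let $S'\subset S$ be the concentric annulus with radii $s/4$ and $s/2$, and write $D=(\de_x+i\lambda b,\de_r)$. On a concentric circle of radius $\varrho\in(s/4,s/2)$, the circulation of $\lambda b\,\d x$ is $\pm2\pi m_j\tau$. By a change of gauge and a Fourier expansion, the tangential component of $D$ is bounded below in $L^2$ of this circle by $\varrho^{-1}\dist(m_j\tau,\Z)$. This is the Aharonov--Bohm inequality of \cite{LW}; see also \cite[Section 3]{CF}. The weight $r$ varies by a factor at most $2$ in $\Sigma_n$, so
\[
 \sin^2(\pi m_j\tau)\int_{S'}|\varphi|^2\le Cs^2\int_S|D\varphi|^2.
\]
The Poincar\'e inequality on the square $S$, applied to $|\varphi|$, gives
\[
 \int_S|\varphi|^2\le C\int_{S'}|\varphi|^2+Cs^2\int_S|D\varphi|^2.
\]
Combining these and summing over the cells, we obtain \eqref{shell} with $\beta(x)=\sin^2(\pi m_j\tau)$ for $|x-x_j|<s/2$. By Lemma \ref{lem.arith}, $\beta$ has period $Js\le C/n$ and mean at least $1/8$. For large $\lambda$, its integral over an interval of length $d$ is therefore at least $d/16$.

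\emph{Case 3: $t>2n^3$ and $\dist(\tau,\Z)<1/Q$.} Since $\tau>e^{2n^3-n^4}\ge1/Q$, the integer nearest to $\tau$ is not $0$, and so $\tau\ge1/2$. On $\Sigma_n$,
\[
 \frac{(m+\lambda a)^2}{r^2}=\frac{(m+\tau nx)^2}{r^2}\ge\frac{n^{10}}{16}\Big(x+\frac m{\tau n}\Big)^2.
\]
By \eqref{mode}, we get \eqref{shell} with $\beta(x)=\min\{1,|x+m/(\tau n)|\}$.
\end{proof}

Let $G_\lambda$ be the inverse of $H_\lambda$ on $\CC$ with Dirichlet conditions. For real $\lambda$ it exists and is uniformly bounded on $L^2(\CC)$, by the diamagnetic and Poincar\'e inequalities.

\begin{lemma}\label{lem.res}
The operators $G_\lambda$ have the following properties.
\begin{enumerate}
\item If $\lambda$ is real, $|\lambda|$ is large and $f=0$ on $\CC_{2d}$, then
\[
 \|G_\lambda f\|_{L^2(\CC_d)}\le C\exp\big(-c(\log|\lambda|)^{5/4}\big)\|f\|.
\]
\item For every $k>0$ there is $R_k$ such that $G_\lambda$ is holomorphic in $\lambda=\lambda'+i\lambda''$, and uniformly bounded on $L^2(\CC)$, in the region $|\lambda'|\ge R_k$, $|\lambda''|\le k\log|\lambda'|$.
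\end{enumerate}
\end{lemma}

\begin{proof}
(1) By conjugation we may take $\lambda>0$. By orthogonality we may assume that $f$, and hence $\varphi=G_\lambda f$, has angular momentum $m$. With $\beta$ as in Lemma \ref{lem.form} and $t=\log\lambda$, let
\[
 \Phi=\delta\,t^{5/4}\Big(\min\Big\{\int_{x_*-2d}^x\beta,\ \int_x^{x_*+2d}\beta,\ 2d-r,\ d\Big\}\Big)_+ .
\]
This function vanishes outside $\CC_{2d}$, it is at least $c\delta t^{5/4}$ on $\CC_d$, and $|\nabla\Phi|^2\le\delta^2t^{5/2}(\beta^2+\mathbf 1_{\{r\ge d\}})$. We have \eqref{formbound} at our disposal, and $W\ge e^{-4/d}$ for $r\ge d$. So, for a small fixed $\delta>0$, the second term in \eqref{agmon} is at most half of the first. Since $\Phi=0$ where $f\ne0$,
\[
 c\|e^\Phi\varphi\|^2\le\tfrac12\q_\lambda(e^\Phi\varphi)\le\|f\|\,\|\varphi\|\le C\|f\|^2.
\]

(2) For $\varphi\in H_0^1(\CC)$,
\[
 \operatorname{Re}\lan H_\lambda\varphi,\varphi\ran=\|(\nabla+i\lambda'\bA)\varphi\|^2+\int\big((\lambda'^2-\lambda''^2)W-\lambda''^2|\bA|^2\big)|\varphi|^2.
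\]
Where $r\ge4/\log|\lambda'|$ we have $W\ge1/|\lambda'|$, so the coefficient in the last integral is nonnegative for large $|\lambda'|$. Elsewhere $|\bA|\le Cr^2$ gives $|\lambda''\bA|\le Ck/\log|\lambda'|$. For $R_k$ large, the right-hand side is thus at least $\frac12\|(\nabla+i\lambda'\bA)\varphi\|^2\ge c\|\varphi\|^2$. The claim follows from the Lax--Milgram Lemma, since $H_\lambda:H_0^1\to H^{-1}$ is a polynomial in $\lambda$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th.example}\emph{(1)})]
By ellipticity off the axis and translation invariance in $z$, it is enough to consider a distribution $u$ with $Pu$ smooth near $(x_*,0,0,0)$. Choose $d$ so that $Pu$ is smooth near $\overline\CC\times[-3d,3d]$. Let $\chi\in C_0^\infty(\CC)$ equal $1$ near $\overline{\CC_{2d}}$, and let $\psi\in C_0^\infty((-3d,3d))$ equal $1$ near $[-2d,2d]$. For $v=\chi(p)\psi(z)u$ we have
\[
 Pv=\chi\psi Pu+[P,\chi](\psi u)+\chi[P,\psi]u=:f_0+f_1+(f_++f_-).
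\]
Here $f_0$ is smooth, $f_1$ vanishes for $p\in\CC_{2d}$, and $f_\pm$ is supported in $\{\pm z>2d\}$.

All these distributions have compact support. Their wave front sets lie in the characteristic set of $P$, hence in a cone $|\xi|\le C|\lambda|$, where $(\xi,\lambda)$ is dual to $(p,z)$. Their Fourier transforms therefore decay rapidly for $|\xi|\ge2C|\lambda|$. Consequently their partial Fourier transforms in $z$, denoted by a hat, belong to $C_0^\infty(\CC)$ for each real $\lambda$, with $L^2$ norms $O((1+|\lambda|)^{k_0})$ for some integer $k_0$. Moreover
\begin{equation}\label{split}
 \widehat v=-G_\lambda\big(\widehat f_0+\widehat f_1+\widehat f_++\widehat f_-\big).
\end{equation}
The first two terms decay rapidly in $L^2(\CC_d)$, the second one by Lemma \ref{lem.res}(1).

Consider $f_-$. Pairing with test functions of $p$ and applying the Phragm\'en--Lindel\"of principle, we see that $\widehat f_-$ is an $L^2$-valued holomorphic function in the upper half-plane, with
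\[
 \|\widehat f_-(\lambda)\|\le C(1+|\lambda|)^{k_0}e^{-2d\lambda''}\qquad(\lambda''\ge0).
\]
In the inversion integral $\int e^{i\lambda z}G_\lambda\widehat f_-\,\d\lambda$, tested against a function in $C_0^\infty((-d,d))$, we move the half-lines $|\lambda|\ge R_k$ to the curves $\lambda''=k\log|\lambda'|$. This is allowed by Lemma \ref{lem.res}(2). For $|z|<d$ the integrand is $O(|\lambda'|^{k_0-kd})$ on these curves, and the rest of the contour is compact. As $k$ is arbitrary, the integral is a smooth function of $z\in(-d,d)$ with values in $L^2(\CC)$. The term $f_+$ is treated in the lower half-plane.

By \eqref{split}, $\de_z^jv\in L^2_{\rm loc}(\CC_d\times(-d,d))$ for every $j$. Since $\de_z$ is elliptic on the wave front set of $v$, the distribution $u=v$ is smooth on this set.
\end{proof}

\subsection{The loss of hypoellipticity}
The map $(y_1,y_2)\mapsto(-y_1,-y_2)$ preserves $P$, so we may assume $\e>0$. In this subsection $n\in\mathcal N$ is large, $\lambda=\lambda_n$, and the constants may depend on $c_0$ and $\e$ but not on $n$. Let
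\begin{gather*}
 \Omega_n=\{-1<x<2,\ w/2<r<3w\},\\
 I=\{r\in[4w/3,5w/3]:\ |r-r_i|\ge s/4\text{ for all }i\},\\
 T_k=\{k/n\le x\le(k+1)/n,\ r\in I\}\qquad(0\le k\le n).
\end{gather*}
The sets $T_k$ have the same volume, comparable to $n^{-9}$, and $\sigma_n=1$ on them.

Let $H^\flat$ be the operator $H_\lambda$ with $b$ replaced by $0$, with Dirichlet conditions on $\Omega_n$. Its quadratic form $\q^\flat$ satisfies $\q^\flat(\varphi)\ge cw^{-2}\|\varphi\|^2$. Hence there is a unique $U\in H_0^1(\Omega_n)$ with
\begin{equation}\label{U}
 (H^\flat+c_0-\e y_1)U=\mathbf 1_{T_0},
\end{equation}
and $\|U\|\le1$. By elliptic regularity, $U\in C^1(\Omega_n)$.

\begin{lemma}\label{lem.lower}
There is $C_1$, independent of $n$, such that $\|U\|_{L^2(T_n)}\ge\lambda_n^{-C_1}$.
\end{lemma}

\begin{proof}
\textsc{Step I: positivity.} Write $U=\sum_mU_m(x,r)e^{im\theta}$. Equation \eqref{U} reads
\begin{equation}\label{system}
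 -\Delta U_m+\Big(\frac{(m+\lambda a)^2}{r^2}+\lambda^2W+c_0\Big)U_m=F_m,
\end{equation}
where
\[
 F_m=\frac{\e r}2(U_{m-1}+U_{m+1})+\delta_{m,0}\mathbf 1_{T_0}.
\]
The operator on the left of \eqref{system} is a real Schr\"odinger operator whose lowest Dirichlet eigenvalue is at least $cw^{-2}$. Its inverse maps nonnegative nonzero functions to strictly positive ones. Expand $U$ in the convergent Neumann series in $\e y_1$. Every term has nonnegative Fourier coefficients, and the term of order $|m|$ has a strictly positive $m$-th coefficient. Hence $U_m>0$ in $\Omega_n$ for every $m$.\medskip

\textsc{Step II: a logarithmic estimate.} For $0\le k\le n$, let $\eta_k$ be the product of the following Lipschitz functions with values in $[0,1]$:
\begin{itemize}
\item a function of $x$ equal to $1$ for $|nx-k|\le1$ and to $0$ for $|nx-k|\ge2$, with gradient $O(n)$;
\item a function of $r$ equal to $1$ on $[4w/3,5w/3]$ and to $0$ outside $[5w/4,7w/4]$, with gradient $O(n^4)$;
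\item for each center, the function of the distance $\varrho$ from it which is $0$ for $\varrho\le6\rho$, is $1$ for $\varrho\ge s/4$, and is affine in $\log\varrho$ in between.
\end{itemize}
Then $\eta_k=1$ on $T_k$, and also on $T_{k-1}$ if $k\ge1$.

The support of $\eta_k$ has volume $O(n^{-9})$. On it $\sigma=1$, so that $\lambda^2W=\lambda^2e^{-4/r}\le1$; also $|\lambda a-k|=|nx-k|\le2$. Thus, for $m=-k$, the potential in \eqref{system} is $O(n^8)$ on this support. The support meets $O(n^5)$ cells, and each logarithmic factor has Dirichlet integral at most $Cw/\log(s/24\rho)\le Cn^{-6}$. Altogether,
\[
 \int|\nabla\eta_k|^2+\int\Big(\frac{(\lambda a-k)^2}{r^2}+\lambda^2W+|c_0|\Big)\eta_k^2\le\frac Cn.
\]
Set $g_k=\log U_{-k}$. As in Moser \cite{Moser}, we multiply \eqref{system}, with $m=-k$, by $\eta_k^2/U_{-k}$ and integrate by parts. The Cauchy--Schwarz inequality gives
\begin{equation}\label{moser}
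 \frac12\int\eta_k^2|\nabla g_k|^2+\int\eta_k^2\,\frac{F_{-k}}{U_{-k}}\le\frac Cn\le Cn^8|T_0|.
\end{equation}

\textsc{Step III: iteration.} Denote by $[g]_j$ the mean of $g$ over $T_j$. Since $F_0\ge\mathbf 1_{T_0}$, \eqref{moser} gives $[e^{-g_0}]_0\le Cn^8$. For $k\ge1$ we have $F_{-k}\ge\frac12\e wU_{-(k-1)}$ on $T_{k-1}$, so that $[e^{g_{k-1}-g_k}]_{k-1}\le Cn^{12}$. By Jensen's inequality,
\[
 [g_0]_0\ge-C\log n,\qquad[g_k]_{k-1}\ge[g_{k-1}]_{k-1}-C\log n.
\]
The translation by $1/n$ in $x$ carries $T_{k-1}$ onto $T_k$, along segments contained in $T_{k-1}\cup T_k$. By \eqref{moser}, the mean of $|\nabla g_k|$ over this union is at most $Cn^4$. Hence
\[
 [g_k]_k\ge[g_k]_{k-1}-Cn^3.
\]
Summing over $k$, we find $[g_n]_n\ge-Cn^4=-C\log\lambda_n$. A last use of Jensen's inequality gives
\[
 \|U\|_{L^2(T_n)}\ge\|U_{-n}\|_{L^2(T_n)}\ge|T_n|^{1/2}\exp\big([g_n]_n\big)\ge\lambda_n^{-C_1}.\qedhere
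\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th.example}\emph{(2)} and of the last assertion)]
We turn $U$ into a solution of the equation containing $b$.

Let $\varrho$ denote the distance from $\supp\sigma_n$. Choose a smooth function $\chi(x,r)$ with values in $[0,1]$, equal to $1$ for $\varrho\le\rho$ and to $0$ for $\varrho\ge2\rho$, with $|\de^\alpha\chi|\le C_\alpha\rho^{-|\alpha|}$. It vanishes near the cores and near $r=w/2$ and $r=3w$. At the points of $\Omega_n$ where $\varrho>0$ we have $\lambda^2W\ge\lambda^2e^{-2n^3}\ge\lambda$. We apply \eqref{agmon}, for $H^\flat$, to the solution of \eqref{U}, with $\Phi=\frac12\lambda^{1/2}\min\{\varrho,\rho\}$. Since $|\nabla\Phi|^2\le\lambda^2W/4$ and $\Phi=0$ on $T_0$, we get $\q^\flat(e^\Phi U)\le C$. Where $\varrho>\rho$ the weight $\Phi$ equals $\frac12\rho\lambda^{1/2}$. As $\chi$ does not depend on $\theta$, it follows that the function
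\[
 e_n:=[H^\flat,\chi]U=-2\nabla\chi\cdot\nabla U-(\Delta\chi)U
\]
satisfies
\begin{equation}\label{error}
 \|e_n\|\le C\rho^{-2}\exp\big(-\tfrac12\rho\lambda_n^{1/2}\big)=O(\lambda_n^{-k})\qquad\text{for every }k.
\end{equation}

At the frequency $\lambda_n$, all the circulations of $\lambda b_n\,\d x$ around the cores belong to $2\pi\Z$, so this form can be removed by a change of gauge. Explicitly, outside the cores put
\[
 \omega=\exp\Big(-2\pi i\,m_jh_n(r)\,\Theta\Big(\frac{x-x_j}\rho\Big)\Big)\quad\text{if }|x-x_j|\le\rho\text{ for some }j,
\]
and $\omega=1$ otherwise. In the first case $h_n$ is locally constant, with value $0$ or $1$. Thus $\omega$ is smooth outside the cores, $\de_r\omega=0$ and $\de_x\omega=-i\lambda b_n\omega$. Hence $H_\lambda(\omega\chi U)=\omega H^\flat(\chi U)$.

Fix $R\le1/2$ so small that the Dirichlet operator $H_\lambda+c_0-\e y_1$ on $\Omega=\{-1<x<2,\ r<R\}$ is bounded below by $1$ for all real $\lambda$. For large $n$ the function $\omega\chi U$, extended by zero, belongs to $H_0^1(\Omega)$. Set
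\[
 \varphi_n=\omega\chi U-(H_{\lambda_n}+c_0-\e y_1)^{-1}(\omega e_n).
\]
Then $(H_{\lambda_n}+c_0-\e y_1)\varphi_n=\omega\mathbf 1_{T_0}$, which vanishes for $x>1/2$. By Lemma \ref{lem.lower} and \eqref{error},
\[
 \|\varphi_n\|_{L^2(\Omega)}\le2,\qquad\|\varphi_n\|_{L^2(T_n)}\ge\tfrac12\lambda_n^{-C_1}.
\]

The functions $u_n=e^{i\lambda_nz}\varphi_n$ solve $(P-c_0+\e y_1)u_n=0$ in the fixed open set $D=\{1/2<x<2,\ r<R,\ |z|<1\}$, and they are bounded in $L^1(D)$. The sets $T_n\times\{0\}$ lie in a fixed compact subset of $D$. If $P-c_0+\e y_1$ were hypoelliptic in $D$, we could apply \eqref{cg} to the $z$-derivatives of the real and imaginary parts of $u_n$. This would give $\lambda_n^k\sup_{T_n}|\varphi_n|\le C_k$ for every $k$, which is false for $k>C_1$.

Finally, $P=\dive(A_0\nabla)$ for a smooth matrix $A_0\ge0$, because its vector fields are divergence-free. So $\LL=V^{-1}P$ has the form \eqref{LL}, with $A=A_0/V$, and it is hypoelliptic. On $D$ we have $\LL-\e=V^{-1}(P-\e+\e y_1)$, which is not hypoelliptic there.
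\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor})]
With $V$ as in Theorem \ref{th.example}, let $h=h(y_1)$ solve $h''=Vh$, $h(0)=1$, $h'(0)=0$. Then $h\ge1$ and $Ph=Vh$. Therefore
\[
 \LL'u:=h^{-2}\dive(h^2A_0\nabla u)=h^{-1}(P-V)(hu).
\]
The operators $P$ and $\LL'$ have the form \eqref{LL} with the same matrix $A_0$. The first is hypoelliptic. The second is not, since $P-V=V(\LL-1)$. If $u\ge0$ is $\LL'$-harmonic, then $P(hu)=Vhu$. The last assertion of Theorem \ref{th.main}, applied to $P$ on a bounded connected open subset of $O$ containing $K$, gives \eqref{harnack} for $hu$, and hence for $u$.
\end{proof}

\section{Appendix: Solvability on small balls}

\begin{proof}[Proof (of Lemma \ref{lem.solve})]
If $A(y)=0$, then the first derivatives of $A$ vanish at $y$, and the first order parts of $L$ and $L^*$ at $y$ are $\pm Y(y)$. Since $y\notin Z_L$, each of $L$ and $L^*$ thus has a nonzero coefficient of positive order at $y$. So there are polynomials $\psi,\psi^*$, equal to $1$ at $y$, with $L\psi(y)=L^*\psi^*(y)=-4\Lambda$. On every small ball $B$ centered at $y$ they take values in $[1/2,2]$, and $L\psi,L^*\psi^*\le-3\Lambda$. Put $L_\delta=L+\delta\Delta-q$. For small $\delta>0$,
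\[
 L_\delta\psi\le-2\Lambda,\qquad L_\delta^*\psi^*\le-2\Lambda\qquad\text{on }B.
\]
The operator $\psi^{-1}L_\delta\,\psi$, obtained by conjugation, is uniformly elliptic and has a negative zero-order term. Hence $L_\delta$ satisfies the comparison principle, and the problem
\[
 L_\delta v_\delta=-f\ \text{ in }B,\qquad v_\delta=0\ \text{ on }\de B
\]
has a unique solution, which lies in $W^{2,p}(B)$ for all $p<\infty$ \cite[Theorems 9.1 and 9.15]{GT}.

Let $f\ge0$. By comparison, $0\le v_\delta\le\psi\|f\|_\infty/(2\Lambda)\le\|f\|_\infty/\Lambda$. The outward conormal derivative of $v_\delta$ is nonpositive, so Green's formula gives
\[
 -\int_B\psi^*f\le\int_Bv_\delta\,L_\delta^*\psi^*\le-2\Lambda\int_Bv_\delta.
\]
Thus $v_\delta$ satisfies (1) and (2). For signed $f$, property (1) follows by comparison with the solution for $|f|$.

If $u$ is as in (3) and $C\ge\sup_B|\Delta u|/(2\Lambda)$, then $L_\delta(u+C\delta\psi)\le-f$. Hence $v_\delta\le u+C\delta\psi$. Any weak$^*$ limit point of $v_\delta$ in $L^\infty(B)$, as $\delta\to0$, has all the required properties.
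\end{proof}

\end{document}
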